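\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\so}{{\mathcal S_0}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\par\medskip\textit{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Rigidity and smooth transition of branes]{Rigidity of branes and classification of the smooth transitions from big crunch to big bang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorentzian manifold, branes, perfect fluid, rigidity, transition from big crunch to big bang}

\begin{abstract}
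We study perfect fluid branes that run into the singularity of a Schwarzschild-$\mathrm{AdS}_{(n+2)}$ bulk, $n\ge3$. The branes are graphs over $I\times\so$, where $\so$ is a space form. For compact $\so$ we show that the junction condition forces radial symmetry: for every barotropic fluid with $\rho+p\ne0$ if $\so$ is not the sphere, and for $p=\frac\omega n\rho$, $0\le\omega\le n$, on the sphere. We then find all smooth transitions from big crunch to big bang between radially symmetric branes with constant $\omega\ne-n$, without assuming that one brane is a reflection of the other. For odd $n$ a transition exists if and only if $\omega$ is an integer; it is unique and analytic, and it multiplies the tension by $(-1)^{n+\omega}$. For even $n$ the only example is a flat radiation brane with fine-tuned density and tension. Necessary and sufficient conditions are also given for variable $\omega$ and odd $n$, and for the smoothness of the transition flow.
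\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Whether a universe that ends in a big crunch can be continued smoothly into one that begins with a big bang is a question which takes a precise form for branes. Gerhardt \cite{cg:brane} glued a Schwarzschild-$\mathrm{AdS}_{(n+2)}$ bulk to its time reverse along the singularity. He called a transition smooth if two branes, one on either side, fit together to a $C^\infty$-hypersurface, and he gave sufficient conditions under which a perfect fluid brane and its reflection do so. In \cite{cg:moduli} he added scalar fields and replaced the reflection by a continuation of the field equations; the accompanying fluids must then have odd integers $\omega$ in their equations of state. In both papers the branes are assumed to be radially symmetric, and a smooth hypersurface is obtained only for odd $n$.

\medskip
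The present paper goes further for perfect fluids in two respects. For closed universes, radial symmetry is derived from the junction condition. Moreover, the sufficient conditions are replaced by necessary and sufficient ones, which reveal new transitions, among them one in each even dimension $n$.

\medskip
Symmetry results have been known for totally umbilic hypersurfaces, which correspond to branes without matter; see Kodama \cite{kodama}, Cederbaum and Galloway \cite{cederbaum}, and Wolff \cite{wolff}. Fabbri, Langlois, Steer and Zegers \cite{fabbri} excluded perfect fluids on homogeneous anisotropic branes moving in a static bulk. On the other hand, Creek, Gregory, Kanti and Mistry \cite{creek} found static perfect fluid branes outside the horizon which are not radially symmetric, so that one should expect a global hypothesis to be needed. Arithmetic conditions on the equation of state also occur, for a different notion of continuation, in Belbruno's work on the Friedmann equation \cite{belbruno}.

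\medskip
Throughout, $(\so,\sigma_{ij})$ is a connected space form of dimension $n\ge3$ and curvature $\tilde\kappa\in\{-1,0,1\}$. The bulk metric is
\begin{equation}\label{bulk}
d\tilde s^2=-\tilde h^{-1}dr^2+\tilde h\,dt^2+r^2\sigma_{ij}dx^idx^j,\qquad
\tilde h=m\abs r^{1-n}+\Lambda_0r^2-\tilde\kappa,
\end{equation}
where $m>0$ and $\Lambda_0=\frac2{n(n+1)}\Lambda\le0$. As in \cite{cg:brane}, $\tilde\kappa=1$ is required if $\Lambda=0$. We write $\mathcal N$ for the black hole region $\{r<0,\ \tilde h>0\}$ and $\hat{\mathcal N}$ for the white hole region $\{r>0,\ \tilde h>0\}$ of $\R^2\times\so$.

\begin{definition}
A \emph{brane} $N\subset\mathcal N$ is a smooth timelike graph $t=t(r,x)$ over a set $(-r_1,0)\times\so$ which satisfies, with respect to one of its two unit normals, the Israel junction condition
\begin{equation}\label{israel}
h_{\alpha\beta}-H\bar g_{\alpha\beta}=\kappa(T_{\alpha\beta}-\sigma\bar g_{\alpha\beta}),\qquad
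T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+p\,\bar g_{\alpha\beta}.
\end{equation}
Here $\bar g$, $h$ and $H$ are the induced metric, the second fundamental form and the mean curvature, $\kappa>0$ is fixed, and $\sigma\in\R$ is the tension. The functions $\rho$, $p$ and the timelike unit vector field $u$ are smooth. The brane is \emph{radially symmetric} if $t$ does not depend on $x$.

Branes $\hat N\subset\hat{\mathcal N}$ are defined in the same way over $(0,r_1)\times\so$. The pair $(N,\hat N)$ is a \emph{smooth transition} if the two graph functions are restrictions of one function in $C^\infty((-r_1,r_1)\times\so)$.
\end{definition}

A radially symmetric brane satisfies $\abs{dt/dr}<\tilde h^{-1}\to0$ as $r\to0$. For such branes the definition therefore says, as in \cite{cg:brane}, that $N$ and $\hat N$ join to a $C^\infty$-hypersurface. The metric remains singular at $r=0$.

\medskip
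We prove four theorems. The first one removes the symmetry assumption.

\begin{thm}\label{T:rigid}
Let $\so$ be compact. A brane with arbitrary tension is radially symmetric in each of the following cases.

\textup{(i)} $\so$ is not the sphere $S^n$, $p$ is a smooth function of $\rho$, and $\rho+p$ has no zeros.

\textup{(ii)} $\so=S^n$, $\rho>0$, and $p=\frac\omega n\rho$ with a constant $0\le\omega\le n$.
\end{thm}

The range in (ii) is the one in which the speed of sound is real and at most that of light. We do not know whether (ii) holds for all real $\omega$.

\medskip
Consider now radially symmetric branes, with $\so$ compact or not, such that
\begin{equation}\label{linear}
p=\tfrac\omega n\rho,\qquad \rho>0,\qquad \omega=\mathrm{const}\ne-n;
\end{equation}
a fluid with $\omega=-n$ merely changes the tension. Then $\rho=\rho_0\abs r^{-(n+\omega)}$, and we call $(\omega,\rho_0,\sigma)$ the \emph{data} of the brane. All data with $\omega\ne-n$ and $\rho_0>0$ occur, and they determine the brane up to the isometries $t\mapsto\pm t+t_0$; see Section~\ref{S:fried}.

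\begin{thm}\label{T:class}
A smooth transition between radially symmetric branes with data $(\omega,\rho_0,\sigma)$ and $(\hat\omega,\hat\rho_0,\hat\sigma)$ exists if and only if one of the following conditions holds.

\textup{(i)} $n$ is odd, $\omega\in\Z$, and
\begin{equation}
\hat\omega=\omega,\qquad\hat\rho_0=\rho_0,\qquad\hat\sigma=(-1)^{n+\omega}\sigma.
\end{equation}

\textup{(ii)} $n$ is even, $\tilde\kappa=0$, and both branes have the data
\begin{equation}\label{sporadic}
\omega=1,\qquad\frac\kappa n\rho_0=\frac m{\sqrt{-2\Lambda_0}},\qquad
\frac\kappa n\sigma=-\sqrt{-\frac{\Lambda_0}2}.
\end{equation}

In both cases the transition is real analytic, so that $N$ determines $\hat N$. In case \textup{(ii)} it is given by
\begin{equation}\label{explicit}
\frac{dt}{dr}=\pm\frac{r^{n-1}}{\sqrt{m^2-\Lambda_0^2r^{2n+2}}}.
\end{equation}
\end{thm}

For compact $\so$, Theorem~\ref{T:rigid} shows that this list is complete among all branes satisfying \eqref{linear}, symmetric or not, provided $0\le\omega,\hat\omega\le n$ if $\so=S^n$. A case of physical interest which is covered neither by \cite{cg:brane} nor by \cite{cg:moduli} is dust with $n=3$ and $\sigma\ne0$. Such a brane passes analytically through the singularity, and it necessarily emerges with the opposite tension.

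\medskip
For odd $n$ no equation of state is needed. We normalize $t(r)\to0$ for $r\to0$, and consider both reflections $\hat t(r)=\pm t(-r)$; in \cite{cg:brane} only the minus sign is used.

\begin{thm}\label{T:variable}
Let $n$ be odd, and let $N$ be a radially symmetric brane with
\begin{equation}\label{power}
\rho+\sigma=\abs r^{-k}\phi(r),
\end{equation}
where $k\in\R$ and $\phi$ has a finite non-zero limit at $r=0$. Set $j=\max(0,\frac{n+1}2-k)$.

\textup{(i)} There is a smooth transition from $N$ to some radially symmetric brane if and only if $k\in\Z$ and $\phi\in C^\infty((-r_1,0])$. The densities that occur on $\hat N$ are exactly those with $\hat\rho+\hat\sigma=\pm r^{-k}\phi(r)$ near $r=0$ for a smooth extension of $\phi$.

\textup{(ii)} The reflection $\hat t(r)=\varepsilon\,t(-r)$, $\varepsilon=\pm1$, yields a smooth transition if and only if $k\in\Z$, $\phi$ extends to a smooth even function, and $\varepsilon=(-1)^{j+1}$.
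\end{thm}

The fluids with variable $\omega$ in \cite{cg:brane} have $\rho=\rho_0\abs r^{-(n+\omega_0)}e^{-\mu(r)}$ with $\mu\to0$. They satisfy \eqref{power} unless $\omega_0=-n$ and $\sigma=-\rho_0$, and that case is decided by Lemma~\ref{L:odd}.

\medskip
A second notion of transition in \cite{cg:brane} uses the rescaled inverse mean curvature flow of the slices $\{r=\mathrm{const}\}$, the \emph{transition flow}. We recall it in Section~\ref{S:trans}.

\begin{thm}\label{T:flow}
The transition flow of a radially symmetric brane with data $(\omega,\rho_0,\sigma)$ is smooth if and only if one of the following conditions holds.

\textup{(i)} $\omega=1$, $2\frac{\kappa^2}{n^2}\rho_0\sigma=-m$, and $\frac{\kappa^2}{n^2}\sigma^2=-\Lambda_0$.

\textup{(ii)} $-\frac{2\omega}{n-1}$ is a positive integer, $\sigma=0$, and either $n=3$ or $\Lambda=0$.

\textup{(iii)} $n=3$ and $\omega$ is a negative odd integer.
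\end{thm}

Theorems~\ref{T:variable} and \ref{T:flow} also show that two of the cases listed in \cite{cg:brane} have to be amended; see Remark~\ref{R:amend}.

\section{The junction condition without symmetry}\label{S:junction}

We use the standard decomposition of a fluid flow into expansion, shear, vorticity and acceleration, cf.\ \cite{ellis}. The Codazzi equation determines the shear and the acceleration algebraically, and the evolution equation of the shear then becomes an algebraic constraint.

\heading{The bulk}

Let $\nabla$ be the connection of the bulk and $f=\log\abs r$. Let $\Pi$ be the orthogonal projection onto $T\so$, also viewed as a bilinear form, and let $\Omega=dr\wedge dt$ be the area form of the $(r,t)$-plane. The formulas for warped products \cite[Chapter 7]{oneill} give
\begin{equation}\label{dPi}
(\nabla_X\Pi)(Y,Z)=-\Pi(X,Y)\,Zf-\Pi(X,Z)\,Yf,
\end{equation}
\begin{equation}\label{hess}
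\spd{\nabla f}{\nabla f}=-\tilde hr^{-2},\qquad
\nabla^2f+df\otimes df\in\operatorname{span}\{\spd\cdot\cdot,\Pi\}.
\end{equation}
Set
\begin{equation}
q=\tfrac{n+1}2m\abs r^{-n-1}>0,\qquad K=\Lambda_0-nm\abs r^{-n-1}.
\end{equation}
The sectional curvatures of the $(r,t)$-plane, of the mixed planes, and of the planes in $T\so$ are, respectively,
\[
\tfrac12\tilde h''=K+nq,\qquad \tfrac1{2r}\tilde h'=K+q,\qquad r^{-2}(\tilde\kappa+\tilde h)=K+2q.
\]
With the convention $R(X,Y,Z,W)=\spd{([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})W}Z$, the curvature tensor is therefore
\begin{equation}\label{curv}
\begin{aligned}
R(X,Y,Z,W)={}&K\big(\spd XZ\spd YW-\spd XW\spd YZ\big)-nq\,\Omega(X,Y)\Omega(Z,W)\\
&+q\big(\spd XZ\Pi(Y,W)+\Pi(X,Z)\spd YW\big)\\
&-q\big(\spd XW\Pi(Y,Z)+\Pi(X,W)\spd YZ\big).
\end{aligned}
\end{equation}

\heading{The Codazzi equation}

Let $N$ be a brane with normal $\nu$, connection $\bar\nabla$, and $h(X,Y)=\spd{\nabla_X\nu}Y$. Condition \eqref{israel} is equivalent to
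\begin{equation}\label{quasi}
h=a\,\bar g+nb\,u\otimes u,\qquad a=\tfrac\kappa n(\rho+\sigma),\qquad b=\tfrac\kappa n(\rho+p).
\end{equation}
By \eqref{curv}, the Codazzi equation reads
\begin{equation}\label{codazzi}
\begin{aligned}
(\bar\nabla_Xh)(Y,Z)-(\bar\nabla_Yh)(X,Z)={}&q\big(\spd XZ\Pi(Y,\nu)-\spd YZ\Pi(X,\nu)\big)\\
&-nq\,\Omega(X,Y)\Omega(Z,\nu).
\end{aligned}
\end{equation}

In the rest of this section and in Section~\ref{S:rigid} we assume $p=p(\rho)$ and $b\ne0$ everywhere. We regard $c=dp/d\rho$ as a function of $a$, with derivative $c_a$, so that $db=(1+c)\,da$.

Let $E\subset TN$ be the orthogonal complement of $u$, with metric $g$, and let $D$ be the connection on $E$ obtained from $\nabla$ by orthogonal projection. A dot stands for differentiation along $u$, and $D$ without an index for differentiation in the directions of $E$. Vectors and covectors in $E$ are identified. For $Y,Z\in E$ define
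\begin{equation}
\begin{gathered}
v(Y)=\Pi(\nu,Y),\qquad w(Y)=\Pi(u,Y),\\
\Theta(Y,Z)=\spd{\nabla_Yu}Z,\qquad \alpha(Y)=\spd{\nabla_uu}Y.
\end{gathered}
\end{equation}
We write $vw$ for $v\otimes w$, etc., and put
\begin{equation}\label{theta}
\begin{gathered}
f_\nu=\nu f,\qquad \ell=\frac qb,\qquad \theta=-\frac{\dot a+q\,\Pi(u,\nu)}{nb},\\
\chi=1+\Pi(u,u)-\Pi(\nu,\nu).
\end{gathered}
\end{equation}
We work in the open set $N'=\{\chi>0\}$, which contains all points where $\Pi\nu=0$.

\begin{lem}\label{L:codazzi}
In $N'$ the vectors $v$ and $w$ are linearly dependent, $\Pi|_E$ is positive definite, and
\begin{gather}
\chi\,\Pi(\nu,\nu)=\abs v^2,\qquad\chi\,\Pi(u,u)=\abs w^2,\label{norms}\\
\Pi|_E=g+\chi^{-1}(ww-vv),\qquad Df=\chi^{-1}(\dot fw-f_\nu v),\label{PiE}\\
Da=-qv,\qquad\alpha=c\ell v,\qquad\Theta=\theta g+\Sigma,\quad\text{where}\quad\Sigma=\ell\chi^{-1}vw.\label{kin}
\end{gather}
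In particular $\Theta$ is symmetric, and hence $E$ is integrable.
\end{lem}

\begin{proof}
For $X,Y,Z\in E$, equation \eqref{codazzi} says
\[
(Da+qv)\wedge Z=-nq\,\Omega(Z,\nu)\,\Omega|_E .
\]
As a linear function of $Z$, the right-hand side has rank at most one, while the left-hand side has rank $n-1\ge2$ unless $Da+qv=0$. Thus $Da=-qv$, and at each point either $\Omega|_E=0$ or $\Omega(\cdot,\nu)|_E=0$.

Consider the second case. Since $N$ is a graph, $\nu\notin T\so$, so the vector dual to $\Omega(\cdot,\nu)$ is a non-zero vector of the $(r,t)$-plane. It is orthogonal to $\nu$ and to $E$, and hence parallel to $u$. Then $u$ lies in the $(r,t)$-plane, and the projection of $E$ to this plane is orthogonal to $u$.

In both cases the projection of $E$ to the $(r,t)$-plane therefore has dimension at most one, and $E\cap T\so$ contains a subspace $E'$ of dimension $n-1$. Let $e\in E$ and $e'\in T\so$ be unit vectors orthogonal to $E'$, and write
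\[
e'=-\beta_0u+\beta_1e+\beta_2\nu,\qquad-\beta_0^2+\beta_1^2+\beta_2^2=1 .
\]
On the span of $u,e,\nu$ we have $\Pi=e'\otimes e'$. Hence
\[
\chi=\beta_1^2,\qquad v=\beta_1\beta_2\,e,\qquad w=\beta_0\beta_1\,e .
\]
This proves the first two claims, \eqref{norms}, and the formula for $\Pi|_E$. The formula for $Df$ holds because $df$ vanishes on $E'$ and on $e'$.

On the span of $u,e,\nu$, the form $\Omega$ is the contraction of a volume form with $e'$. Up to a common sign,
\begin{equation}\label{Omega}
\Omega(u,e)=\beta_2,\qquad\Omega(e,\nu)=-\beta_0,\qquad\Omega(u,\nu)=-\beta_1 .
\end{equation}
Choosing in \eqref{codazzi} first $X=u$ and $Y,Z\in E$, and then $X=Z=u$ and $Y\in E$, we obtain
\begin{gather*}
\dot a\,g+nb\,\Theta=-q\,\Pi(u,\nu)\,g+nq\chi^{-1}vw,\\
-nb\,\alpha+Da-nDb=(n-1)qv .
\end{gather*}
Since $Db=-(1+c)qv$, these are the remaining relations in \eqref{kin}.
\end{proof}

\heading{The evolution of the shear}

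For bilinear forms on $E$, the sign $\equiv$ denotes equality up to a multiple of $g$.

\begin{lem}
In $N'$ we have
\begin{equation}\label{shear}
\dot\Sigma+2\theta\Sigma+\Sigma^2-D\alpha-\alpha\alpha\equiv q\chi^{-1}\big((n-1)vv+ww\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\bar R$ be the curvature tensor of $N$. The Ricci identity for $u$ gives
\[
(\dot\Theta+\Theta^2-D\alpha-\alpha\alpha)(Y,Z)=\bar R(u,Y,Z,u),\qquad Y,Z\in E.
\]
By the Gau{\ss} equation and \eqref{quasi}, $\bar R(u,\cdot,\cdot,u)\equiv R(u,\cdot,\cdot,u)$. By \eqref{curv} and \eqref{Omega}, $R(u,\cdot,\cdot,u)\equiv q\,\Pi|_E+nq\chi^{-1}vv$. Now insert \eqref{PiE} and \eqref{kin}.
\end{proof}

To evaluate \eqref{shear} we need the derivatives of $v$ and $w$. Set
\begin{equation}
\xi=a-f_\nu,\qquad\eta=\theta-\dot f,\qquad\delta=\abs v+\abs w .
\end{equation}
Estimates written with the symbol $O$ are locally uniform in $N'$. By \eqref{norms}, $\Pi u$ and $\Pi\nu$ are $O(\delta)$. Hence $\chi=1+O(\delta^2)$ and $\dot\chi=O(\delta)$.

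For sections $Y,Z$ of $E$ we have
\begin{align*}
\nabla_Y\nu&=aY,&\nabla_Yu&=\Theta Y,&\nabla_YZ&=D_YZ+\Theta(Y,Z)u-a\spd YZ\nu,\\
\nabla_u\nu&=(a-nb)u,&\nabla_uu&=\alpha+(a-nb)\nu,&\nabla_uZ&=\dot Z+\alpha(Z)u .
\end{align*}
Together with \eqref{dPi} and Lemma~\ref{L:codazzi} this yields
\begin{align}
Dv&=\xi\,\Pi|_E-v\otimes Df+\Pi(u,\nu)\,\Theta-a\,\Pi(\nu,\nu)\,g,\label{Dv}\\
\dot v&=(\xi-nb)w+\Pi(u,\nu)(\alpha-Df),\label{vdot}\\
Dw&=\eta\,g+O(\delta^2),\label{Dw}\\
\dot w&=-\dot fw+(c\ell+a-nb)v+O(\delta^2).\label{wdot}
\end{align}
By \eqref{hess}, $Df_\nu=O(\delta)$, and the derivative of $f_\nu$ along $u$ is $(\xi-nb)\dot f+O(\delta^2)$. Since $\dot a=-nb\theta+O(\delta^2)$, it follows that
\begin{equation}\label{xi}
D\xi=O(\delta),\qquad\dot\xi=-nb\,\eta-\dot f\xi+O(\delta^2).
\end{equation}

\begin{lem}\label{L:quadratic}
In $N'$ we have
\begin{equation}\label{quadratic}
Q_1\abs w^2+Q_2\spd vw+Q_3\abs v^2=O(\delta^3),
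\end{equation}
where
\begin{equation}\label{Q}
\begin{aligned}
Q_1&=(1-c)\xi-(n+1)b,\\
Q_2&=2(n+1)c\dot f+(n+2+nc)\eta,\\
Q_3&=(1+c)a-(n+3)cf_\nu-(2n-1)b-2c^2\ell+c_aq .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
From $dq=-(n+1)q\,df$ and $db=(1+c)\,da$ we get
\[
\dot\ell/\ell=-(n+1)\dot f+n(1+c)\theta+O(\delta^2),\qquad
D\ell/\ell=-(n+1)Df+(1+c)\ell v,
\]
and we also have $Dc=-c_aqv$. Up to terms $O(\delta^3)$, the relations \eqref{PiE}, \eqref{kin} and \eqref{Dv}--\eqref{wdot} therefore give
\begin{align*}
\ell^{-1}(\dot\Sigma+2\theta\Sigma+\Sigma^2)&=(\xi-nb)\,ww+\big((n+2+nc)\theta-(n+2)\dot f\big)\,vw\\
&\quad+(c\ell+a-nb)\,vv,\\
\ell^{-1}(D\alpha+\alpha\alpha)&\equiv c\xi\,ww-(n+2)c\dot f\,vw\\
&\quad+\big((n+2)cf_\nu-c\xi+(c+2c^2)\ell-c_aq\big)\,vv .
\end{align*}
Up to such terms, the right-hand side of \eqref{shear}, divided by $\ell$, is $b((n-1)vv+ww)$. Thus the trace-free part of $Q_1ww+Q_2vw+Q_3vv$ is $O(\delta^3)$. This form equals the left-hand side of \eqref{quadratic} times $e\otimes e$, and the trace-free part of $e\otimes e$ has norm $\sqrt{1-1/n}$.
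\end{proof}

\section{Radial symmetry of the branes}\label{S:rigid}

Call a point of $N$ \emph{critical} if $\Pi\nu=0$ there. These points correspond to the critical points of the functions $t(r,\cdot)$ on $\so$. By \eqref{norms}, they are the zeros of $v$ in $N'$.

\begin{lem}\label{L:critical}
At a critical point we have $\Pi u=0$,
\begin{equation}\label{centre}
Q_1\eta^2+Q_2\,\xi\eta+Q_3\,\xi^2=0,
\end{equation}
and the Hessian of $t(r,\cdot)$ is
\begin{equation}\label{tij}
t_{ij}=-W\xi\,r^2\sigma_{ij},
\end{equation}
where $W$ is a continuous function on $N$ without zeros.
\end{lem}

\begin{proof}
At the given point $v=0$, and \eqref{Dv} becomes $Dv=\xi\,\Pi|_E$. Suppose $w\ne0$. Differentiating $v\wedge w=0$, we see that $Dv$ has rank at most one. Since $\Pi|_E$ is definite, $\xi=0$ and $Dv=0$. Then $\Sigma$, $\alpha$ and $D\alpha$ vanish, while $\dot\Sigma=-nq\chi^{-1}ww$ by \eqref{vdot}. Equation \eqref{shear} now says $(n+1)q\chi^{-1}ww\equiv0$, a contradiction. Hence $w=0$, so that $\Pi u=0$ and $E=T\so$ at the point.

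Take a curve through the point, with parameter $\tau$ and initial velocity a unit vector $Y\in E$. In a $D$-parallel frame, \eqref{Dv} and \eqref{Dw} give $v=\tau\xi Y+O(\tau^2)$ and $w=\tau\eta Y+O(\tau^2)$. Dividing \eqref{quadratic} by $\tau^2$ and letting $\tau\to0$ proves \eqref{centre}.

Finally, let $\Phi=t-t(r,x)$, and define $W$ by $\nabla\Phi=W\nu$ on $N$. Then $Wh=\nabla^2\Phi$ on $TN$. At a critical point the components along $T\so$ of this equation are $War^2\sigma_{ij}=-t_{ij}+Wf_\nu r^2\sigma_{ij}$, which is \eqref{tij}.
\end{proof}

The next lemma does not require $\so$ to be compact.

\begin{lem}\label{L:unique}
If $\xi=0$ at one critical point, then $N$ is radially symmetric.
\end{lem}

\begin{proof}
The set $\mathcal Z=\{\Pi\nu=0,\ \xi=0\}$ is closed in the connected manifold $N$, so it suffices to show that it is open. At a point $y_0\in\mathcal Z$ we have $\delta=0$ and $Q_1=-(n+1)b\ne0$. By \eqref{quadratic},
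\[
\abs w^2\le C\big(\abs v\abs w+\abs v^2+\delta^3\big)
\]
near $y_0$, and hence $\abs w\le C\abs v$ in a smaller neighbourhood. There \eqref{Dv}, \eqref{vdot} and \eqref{xi} imply
\[
\abs{Dv}+\abs{D\xi}\le C(\abs v+\abs\xi),\qquad\abs{\dot v}\le C\abs v .
\]
By the first inequality and Gronwall's lemma, $v$ and $\xi$ vanish on the local leaf of $E$ through $y_0$. By the second, $v$ vanishes on the flow lines of $u$ that start from this leaf. These fill a neighbourhood of $y_0$, in which \eqref{Dv} then gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Assume that $N$ is not radially symmetric. By Lemma~\ref{L:unique}, $\xi\ne0$ at all critical points. By \eqref{tij}, each $t(r,\cdot)$ is then a Morse function whose critical points have index $0$ or $n$.

\medskip
(i) By \cite[Theorem 3.5]{milnor}, the compact manifold $\so$ has the homotopy type of a CW complex with one cell of dimension $i$ for each critical point of index $i$. There are no $1$-cells, so $\so$ is simply connected. Being a compact space form, it is the sphere, contrary to the hypothesis.

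\medskip
(ii) Now $c=\omega/n\in[0,1]$ is constant, $b>0$, and
\[
(1+c)a=(1+c)B+b,\qquad B=\tfrac\kappa n\sigma .
\]
By \eqref{tij}, $\xi$ has opposite signs at a maximum and at a minimum of $t(r,\cdot)$. For every $r$ there is thus a critical point with $\xi<0$. At such a point we write
\[
\xi=-\epsilon b,\qquad\eta=\epsilon z,\qquad M=n+1+\big(n+3+(n-1)c\big)\epsilon,
\]
where $\epsilon>0$. Dividing \eqref{centre} by $-\epsilon^2b$, we obtain
\begin{equation}\label{pole}
Mz^2+2(n+1)c\dot fz+2c^2q+(n+3)cbf_\nu+(2n-2)b^2=(1+c)Bb .
\end{equation}
Since $Df=0$ at the point, \eqref{hess} gives
\begin{equation}\label{fdot}
\dot f^2=f_\nu^2+\tilde hr^{-2}=f_\nu^2+\tfrac2{n+1}q+\Lambda_0-r^{-2}.
\end{equation}

Suppose first that $0<c\le1$. Put $\lambda=(n+1)/M\in(0,1)$ and $L=b(\frac1{1+c}+\epsilon)>0$, so that $f_\nu=B+L$. Completing the square and using \eqref{fdot} and $\Lambda_0\le0$, we find
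\begin{align*}
Mz^2+2(n+1)c\dot fz&\ge-(n+1)c^2\lambda\dot f^2\\
&\ge-2c^2\lambda q+(n+1)c^2\lambda\big(r^{-2}-2B^2-2L^2\big).
\end{align*}
Because $c\le1$, we have $2cL\le b(1+2c\epsilon)$ and $M\ge(n+1)(1+2c\epsilon)$. Hence $2c\lambda L\le b$, and
\[
2(n+1)c^2\lambda L^2\le(n+3)cbL .
\]
Inserting both estimates in \eqref{pole} yields
\begin{equation}
c^2\big\{(1-\lambda)\,2q+\lambda\,(n+1)(r^{-2}-2B^2)\big\}\le\big(1-(n+2)c\big)Bb-(2n-2)b^2 .
\end{equation}
The right-hand side is bounded from above in terms of $n$, $c$ and $B$. The expression in braces is a convex combination of two functions of $r$ that tend to $\infty$ as $r\to0$. This is a contradiction.

\medskip
Let now $c=0$. Equation \eqref{pole} reduces to $Mz^2=Bb-(2n-2)b^2$. Thus $b$ and $z$ are bounded on the set of critical points with $\xi<0$, and since $\epsilon\le M$,
\begin{equation}\label{etabound}
\eta^2\le\epsilon Mz^2\le\abs B\abs\xi .
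\end{equation}
By \eqref{vdot}, \eqref{wdot} and Gronwall's lemma, the local flow line of $u$ through a critical point consists of critical points. On it $\Pi u=0$, so $x$ is constant. Hence, if $x_0$ is critical for one value of $r$, the set of such values is open and closed, and is all of $(-r_1,0)$. The sign of $\xi$ does not change along this line, and we choose $x_0$ such that $\xi<0$.

Along the line, \eqref{xi}, \eqref{theta} and $\dot b=\dot a$ give
\[
\frac d{df}\log\abs{r\xi}=\frac{nz}{\dot f},\qquad
\frac d{df}\log b=-n\Big(1+\frac\eta{\dot f}\Big).
\]
By \eqref{fdot}, $\dot f^2\ge\frac m2e^{-(n+1)f}$ for $f$ near $-\infty$. The first equation thus shows that $r\xi$ stays bounded as $r\to0$. Then $\eta/\dot f\to0$ by \eqref{etabound}, and the second equation implies $b\to\infty$. This contradicts the boundedness of $b$.
\end{proof}

Since $r\mapsto-r$ is an isometry from $\hat{\mathcal N}$ to $\mathcal N$, the theorem also holds for branes in $\hat{\mathcal N}$.

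\section{The modified Friedmann equation and existence of the branes}\label{S:fried}

The formulas in this section are known, cf.\ \cite[Sections 1 and 2]{cg:brane}; we put them in the form needed below. Set
\begin{equation}
s=\abs r,\qquad\vartheta(s)=s^{n-1}\tilde h=m-\tilde\kappa s^{n-1}+\Lambda_0s^{n+1},\qquad V=\tilde h\frac{dt}{dr}.
\end{equation}
A graph $t=t(r)$ is timelike if and only if $\abs V<1$. Its second fundamental form is then of the form $a\bar g+nb\,u\otimes u$, with $u$ orthogonal to $T\so$ and
\[
a=f_\nu=\pm s^{-1}\tilde h^{1/2}V(1-V^2)^{-1/2},
\]
the sign depending on the normal. The functions $a$ and $b$ in such a representation are unique, and where $b\ne0$ so is $u$, up to sign. For a radially symmetric brane they are therefore the functions in \eqref{quasi}. Solving for $V$ gives
\begin{equation}\label{V}
V=\frac G{\sqrt{\vartheta+G^2}},\qquad G=\pm s^{\frac{n+1}2}a,\qquad a=\tfrac\kappa n(\rho+\sigma).
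\end{equation}
Equation \eqref{codazzi}, with $X=u$ and $Y,Z\in T\so$, becomes $\dot a=-nb\dot f$, that is,
\begin{equation}\label{conserv}
s\frac{d\rho}{ds}=-n(\rho+p).
\end{equation}

Conversely, let $\sigma$ and a smooth function $\rho(s)$ be given. For either sign, \eqref{V} defines a timelike graph, unique up to a translation in $t$. It is a brane whose pressure is given by \eqref{conserv}. Under the assumption \eqref{linear} we obtain exactly
\begin{equation}\label{a}
a=As^{-k}+B,\qquad k=n+\omega\ne0,\qquad A=\tfrac\kappa n\rho_0>0,\qquad B=\tfrac\kappa n\sigma .
\end{equation}

If a prime denotes the derivative with respect to conformal time, then $\abs{f'}=s\abs{\dot f}$, and \eqref{hess} gives the modified Friedmann equation
\begin{equation}\label{friedmann}
\abs{f'}^2=\tilde h+s^2a^2 .
\end{equation}

\section{Transition from big crunch to big bang}\label{S:trans}

From now on $N$ and $\hat N$ are radially symmetric and are described by one continuous function $t(r)$ with $t(0)=0$. The functions $V$ and $G$ in \eqref{V} are then defined for all small $r\ne0$.

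\heading{Arbitrary equations of state, $n$ odd}

\begin{lem}\label{L:odd}
Let $n$ be odd. The transition is smooth if and only if either $G$ extends smoothly across $r=0$, or $G$ has the two-sided limit $+\infty$ or $-\infty$ at $r=0$ and $G^{-2}$ extends smoothly.
\end{lem}

\begin{proof}
For odd $n$, $\vartheta$ is an even polynomial in $r$ with $\vartheta(0)>0$, and $\vartheta\,dt/dr=r^{n-1}V$. Since $V$ is bounded, Taylor's formula shows that $t$ is smooth if and only if $V$ extends smoothly. Suppose it does. If $\abs{V(0)}<1$, then $G=\vartheta^{1/2}V(1-V^2)^{-1/2}$ is smooth. If $V(0)=\pm1$, then $G\to\pm\infty$, and $G^{-2}=(V^{-2}-1)/\vartheta$ is smooth. The converse follows from \eqref{V}, written in the second case as $V=\pm(1+\vartheta G^{-2})^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:variable}]
For $r<0$ we have $G=\pm\frac\kappa n\abs r^i\phi$ with $i=\frac{n+1}2-k$.

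\medskip
(i) Let the transition be smooth. If $i\ge0$, then $G$ is smooth by Lemma~\ref{L:odd}. Its order of vanishing $i$ is thus an integer, and $r^{-i}G$ is smooth and non-zero at $r=0$. If $i<0$, then $G^{-2}$ is smooth and positive on both sides of $r=0$. Its order of vanishing $-2i$ is thus an even integer, and $\abs r^{-i}\abs G$ is smooth and positive. In both cases $k\in\Z$, and $\phi$ has a smooth extension with $\hat\rho+\hat\sigma=\pm r^{-k}\phi$ for small $r>0$.

Conversely, let $k\in\Z$ and such an extension be given. Choose the sign of $G$ on $\hat N$ so that, near $r=0$, $G$ is a constant multiple of $r^i\phi$ if $i\ge0$, and of $\abs r^i\phi$ if $i<0$. Then Lemma~\ref{L:odd} applies.

\medskip
(ii) Both reflections have $\hat\rho+\hat\sigma=r^{-k}\phi(-r)$, and they are the only two branes with this function and $t(0)=0$. By (i), one of them gives a smooth transition if and only if $k\in\Z$ and the even extension of $\phi$ is smooth. In that transition $V$ is $r^j$ times a smooth even function which is non-zero at $0$. So $t$ has parity $(-1)^{n+j}=(-1)^{j+1}$ and vanishes exactly to order $n+j$. For the other reflection the derivative of order $n+j$ therefore jumps.
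\end{proof}

\heading{Constant $\omega$}

Let $a$ be as in \eqref{a}, and mark the quantities of $\hat N$ by a hat. By \eqref{V}, for small $s>0$,
\begin{equation}\label{F}
\Big(\frac{dt}{dr}\Big)^{-2}=F(s):=s^{2-2n}\big(\vartheta^2+s^{-n-1}\vartheta^3a^{-2}\big).
\end{equation}

\begin{lem}\label{L:rational}
A smooth transition with the given data exists if and only if $a^2$ and $\hat a^2$ are Laurent polynomials in $s$ and the rational functions $F$, $\hat F$ satisfy
\begin{equation}\label{match}
F(s)=\hat F(-s).
\end{equation}
Every such transition is real analytic.
\end{lem}

\begin{proof}
Consider the ring of germs at $s=0+$ of the form $s^i\varphi(s)$, where $i\in\Z$ and $\varphi$ is smooth up to $s=0$. An element that is asymptotic to a non-zero multiple of a power of $s$ is invertible in this ring. The functions $F$ and $a^2$ have such asymptotics. If $t$ is smooth, then $1/F$ lies in the ring. Hence so do $F$, $a^{-2}$, and
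\begin{equation}\label{asquare}
a^2=A^2s^{-2k}+2ABs^{-k}+B^2 .
\end{equation}
The three exponents are distinct, and asymptotic expansions are unique. So $2k\in\Z$, and $k\in\Z$ if $B\ne0$. The same holds for $\hat N$. The rational functions $1/F(-r)$ and $1/\hat F(r)$ are regular at $r=0$ and both have the Taylor series of $(dt/dr)^2$, which proves \eqref{match}.

If \eqref{match} holds, then $1/\hat F(r)$ is analytic near $r=0$ and positive for small $r\ne0$. It thus has an analytic square root, and a primitive of this root defines a transition with the given data. The root vanishes to finite order, so up to sign it is the only smooth one. Away from $r=0$ the branes are analytic by \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
(i) Let $n$ be odd. Then $\vartheta$ and $s^{n+1}$ are even, and \eqref{match} means $a^2(s)=\hat a^2(-s)$. Comparing the terms in \eqref{asquare} whose exponents have the largest modulus, we obtain $\hat k=k$ and $A^2=(-1)^{2k}\hat A^2$. Hence $k\in\Z$ and $\hat A=A$. The middle terms then give $\hat B=(-1)^kB$. These conditions are clearly sufficient as well.

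\medskip
(ii) Let $n\ge4$ be even. For the data \eqref{sporadic} we have $a=s^{-n-1}\vartheta/\sqrt{-2\Lambda_0}$, and hence
\[
F=s^{2-2n}\vartheta\,(\vartheta-2\Lambda_0s^{n+1})=s^{2-2n}(m^2-\Lambda_0^2s^{2n+2}).
\]
This function is even, which proves sufficiency and \eqref{explicit}.

To prove necessity, write $\vartheta(\pm s)=m\pm\psi(s)$, where
\[
\psi=\Lambda_0s^{n+1}-\tilde\kappa s^{n-1}
\]
is not the zero polynomial. With $U(s)=1/a^2(s)$ and $\hat U(s)=1/\hat a^2(-s)$, equation \eqref{match} becomes
\begin{equation}\label{even}
(m+\psi)^3U+(m-\psi)^3\hat U=-4m\,\psi\,s^{n+1}.
\end{equation}

\emph{Step 1: $B$ and $\hat B$ are not both zero.} Otherwise $U=Cs^{2k}$ and $\hat U=\hat Cs^{2\hat k}$ with $C\hat C\ne0$. On the right-hand side of \eqref{even} the highest and the lowest exponent differ by at most $2$. On the left-hand side they differ by at least $2\deg\psi>2$. This is clear if $k\ne\hat k$, and for $k=\hat k$ it follows by writing that side as
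\[
s^{2k}\big((C+\hat C)(m^3+3m\psi^2)+(C-\hat C)(3m^2\psi+\psi^3)\big).
\]

\emph{Step 2: the behaviour at $s=0$.} By Step 1, one of the functions $U$, $\hat U$ is the square of a rational function and has even order at $s=0$. Moreover, $U>0$ for small $s>0$ and $\hat U>0$ for small $s<0$. If the two orders agree, both leading coefficients are thus positive. So the leading terms on the left-hand side of \eqref{even} do not cancel, and the smaller of the two orders is that of $\psi s^{n+1}$. In particular both orders are positive, so they equal $2k$ and $2\hat k$, and
\begin{equation}\label{mink}
\min(k,\hat k)=\begin{cases}n,&\tilde\kappa\ne0,\\ n+1,&\tilde\kappa=0.\end{cases}
\end{equation}

\emph{Step 3: the behaviour at $s=\infty$.} Divide \eqref{even} by $\psi^3$:
\[
(1+m/\psi)^3U-(1-m/\psi)^3\hat U=-4m\,s^{n+1}\psi^{-2}.
\]
The right-hand side tends to $0$, because $n\ge4$. By Step 1 one of $U$, $\hat U$ has a finite limit, so the other has the same limit, and $B^2=\hat B^2\ne0$. Thus
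\[
B^2U=(1+\beta s^{-k})^{-2},\quad B^2\hat U=(1+\hat\beta s^{-\hat k})^{-2},\qquad
\beta=\frac AB,\quad\hat\beta=(-1)^{\hat k}\frac{\hat A}{\hat B},
\]
and expanding at infinity we get
\[
6m\psi^{-1}-2\beta s^{-k}+2\hat\beta s^{-\hat k}+O(s^{-n-1})=-4mB^2s^{n+1}\psi^{-2}.
\]
If $\Lambda=0$, the right-hand side is a non-zero multiple of $s^{3-n}$, whereas the left-hand side is $O(s^{1-n})$. Hence $\Lambda<0$, and $\beta s^{-k}-\hat\beta s^{-\hat k}=O(s^{-n-1})$.

Suppose $\tilde\kappa\ne0$. Then \eqref{mink} forces $k=\hat k=n$ and $\beta=\hat\beta$. So $U=\hat U$, and \eqref{even} becomes $(m^2+3\psi^2)U=-2\psi s^{n+1}$. Now $\psi$ has a complex zero $s\ne0$, and $U$ would vanish there. This is impossible for the reciprocal of a Laurent polynomial. Therefore $\tilde\kappa=0$.

\smallskip
\emph{Step 4: the poles.} Interchanging the branes if necessary, we may assume $k=n+1$. By \eqref{even}, $\hat U$ is then a rational function of $s^{n+1}$, so $\hat k=l(n+1)$ for a positive integer $l$. With
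\[
z=\frac{\Lambda_0}ms^{n+1},\qquad\zeta=\frac{\Lambda_0}m\beta,\qquad\hat\zeta=\Big(\frac{\Lambda_0}m\Big)^l\hat\beta,
\]
equation \eqref{even} takes the form
\begin{equation}\label{poles}
\frac{(1+z)^3}{(z+\zeta)^2}+\frac{(1-z)^3z^{2l-2}}{(z^l+\hat\zeta)^2}=-\frac{4B^2}{\Lambda_0}.
\end{equation}
The polynomial $z^l+\hat\zeta$ has $l$ distinct non-zero roots, and each root other than $1$ is a pole of the second fraction.

Suppose $\zeta\ne1$. Then $-\zeta$ is a pole of the first fraction, and its only one in $\mathbb C$. So $-\zeta$ is one of the roots, and all roots lie in $\{-\zeta,1\}$. For $l=2$ the roots are opposite, which would give $\zeta=1$. Hence $l=1$ and $\hat\zeta=\zeta$. The left-hand side of \eqref{poles} is then $(2+6z^2)/(z+\zeta)^2$, which is not constant.

Thus $\zeta=1$. The first fraction is now a polynomial, so $1$ is the only root, that is, $l=1$ and $\hat\zeta=-1$. Equation \eqref{poles} gives $B^2=-\Lambda_0/2$. Since $\hat k=n+1$ is odd, we also have $A/B=\hat A/\hat B=m/\Lambda_0$. Together with $A,\hat A>0$ and $\hat B^2=B^2$, this is \eqref{sporadic} for both branes.
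\end{proof}

\heading{The transition flow}

For a brane with data $(\omega,\rho_0,\sigma)$, equation \eqref{friedmann} reads
\begin{equation}\label{powers}
\abs{f'}^2=ms^{1-n}-\tilde\kappa+(\Lambda_0+B^2)s^2+2ABs^{2-k}+A^2s^{2-2k}.
\end{equation}
Hence $\abs{f'}^2s^{2\tilde\gamma}$ has a positive limit at $s=0$ for $\tilde\gamma=\max(\frac{n-1}2,k-1)$. According to \cite[Section 2]{cg:rw}, the transition flow is parametrized by $\varsigma=-\tilde\gamma^{-1}s^{\tilde\gamma}$ in $N$ and by $\varsigma=\tilde\gamma^{-1}s^{\tilde\gamma}$ in the reflected spacetime. On both sides the conformal time $\tau$ of its leaves satisfies
\begin{equation}
\frac{d\tau}{d\varsigma}=\frac1{\abs{f'}s^{\tilde\gamma}},\qquad\tau(0)=0 .
\end{equation}
We take these formulas as the definition for all data. The flow is called smooth if $\tau$ is a smooth function of $\varsigma$.

\begin{proof}[Proof of Theorem~\ref{T:flow}]
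By \eqref{powers}, $\abs{f'}^2s^{2\tilde\gamma}$ is a finite linear combination of non-negative powers of $\abs\varsigma$. The flow is therefore smooth if and only if, after equal powers have been collected, every exponent in \eqref{powers} with a non-zero coefficient lies in $2\tilde\gamma\Z$.

If $k=n+1$, then $\tilde\gamma=n$, and the exponents are $-2n$, $1-n$, $0$ and $2$. The condition is $m+2AB=0$ and $\Lambda_0+B^2=0$, which is (i).

Let $k\ne n+1$, and let the flow be smooth. The coefficient of $s^{1-n}$ is positive, so $2\tilde\gamma=n-1$ and $k\le\frac{n+1}2$. The exponent $2-2k$ is zero or has a positive coefficient, so $2-2k\in(n-1)\Z$. These two conditions on $k$ say that $-\frac{2\omega}{n-1}$ is a positive integer. If $B=0$, only the term $\Lambda_0s^2$ remains, and we arrive at (ii). If $B\ne0$, the exponent $2-k$ is zero or has a non-zero coefficient, so it lies in $(n-1)\Z$. Then so does $2=2(2-k)-(2-2k)$. Hence $n=3$ and $k$ is even, which is (iii).

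Conversely, in the cases (ii) and (iii) we have $2\tilde\gamma=n-1$, and all exponents that occur lie in $(n-1)\Z$.
\end{proof}

\begin{rem}\label{R:amend}
We refer to the arXiv version of \cite{cg:brane}.

(i) The second alternative in \cite[Theorem 0.7\,(i)]{cg:brane}, where $n$ is odd, $\sigma=0$, and $\omega_0\le-\frac{n-1}2$ is an integer, needs the additional hypothesis that $j=-\omega_0-\frac{n-1}2$ is even. For example, if $n=3$, $\omega=-2$ and $\sigma=0$, then $t$ vanishes exactly to fourth order, and the reflection $\hat t(r)=-t(-r)$ gives a hypersurface of class $C^3$ but not $C^4$. By Theorem~\ref{T:variable}, the conclusion is restored for odd $j$ by using $\hat t(r)=t(-r)$.

(ii) The last alternative in \cite[Theorem 0.4\,(iii)]{cg:brane}, where $n>3$ and $\omega_0<0$ is congruent to $1$ modulo $n-1$, does not give a smooth transition flow for constant $\omega$ and $\rho_0>0$. Indeed, the exponent $2-2k$ in \eqref{powers} is then congruent to $-2$ modulo $n-1$.
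\end{rem}

\end{document}
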